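# The Price of Misspecification in Likelihood-Free Bayesian Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metropolis–Hastings via classification and related methods try to reproduce the posterior of a model that can only be simulated. This paper determines how many simulations are needed when the model is wrong. Let $n$ observations in $D$ dimensions come from a distribution within Kullback–Leibler divergence $\rho^2$ of a regular parametric model, whose density has smoothness $\alpha>2$ in the parameter and $\beta>0$ in the data. With $\Lambda=n\rho^2$, the posterior can be recovered in total variation if and only if the number of simulator calls is of larger order than
$$n+\Lambda^{\frac{\alpha}{\alpha-1}}+\Lambda^{\frac{\alpha D+2\beta}{2\beta(\alpha-1)}}.$$
The lower bound holds for every algorithm, including sequential ones that reuse random seeds. The upper bound is attained, without logarithmic factors or knowledge of $\rho$, by a centered and undersmoothed classifier. The same threshold governs root-$n$ estimation of the pseudo-true parameter. We also find the sharp threshold for Lipschitz generators, and we show that the error of a black-box classifier is unavoidably multiplied by $\sqrt n\rho$.

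**Keywords:** *Classification, Common Random Numbers, Likelihood-free Inference, Minimax Lower Bounds, Model Misspecification.*

## 1 Introduction

Likelihood-free methods use runs of a simulator to approximate a posterior whose likelihood cannot be evaluated. Many of them train a classifier and read a likelihood ratio off its odds (Cranmer et al., 2015; Hermans et al., 2020). The MHC algorithm of Kaji and Ročková (2021) does so by contrasting real and fake data. It either keeps the same random seeds throughout (a *fixed generator*) or refreshes them (a *random generator*). Their analysis recovers the shape of the posterior when the classifier converges faster than $n^{-1/4}$ and meets a differentiability condition that cannot generally be checked. It also takes the data to come from the model.

Real simulators are only approximately right. In that case the exact posterior remains predictable: it is asymptotically Gaussian and concentrates at the Kullback–Leibler projection of the truth (Kleijn and van der Vaart, 2012). Its likelihood-free substitutes do not follow it. Approximate Bayesian computation can concentrate elsewhere (Frazier et al., 2020), and neural approximations can drift far from their target (Cannon et al., 2022; Kühmichel et al., 2026). *Is this a defect of current algorithms, or is a wrong model intrinsically harder to use?*

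Existing theory gives sufficient conditions for particular methods. These include simulated likelihood (Fermanian and Salanié, 2004), simulated minimum distance (Nickl and Pötscher, 2009), neural posterior estimation (Frazier et al., 2024), score matching (Jiang et al., 2025) and classification-based ABC (Wang et al., 2022). Under misspecification, Gach and Pötscher (2010) and Kaji et al. (2023) obtain root-$n$ rates for targets other than the Kullback–Leibler projection. Gerber and Polyanskiy (2022) give sharp simulation budgets for testing between two simulators. We know of no earlier result, for any class of algorithms, that identifies the budget a misspecified posterior requires.

Our main result (Theorem 4.3) identifies this budget up to constants, over all algorithms. It has three consequences.

1. **Misspecification has a polynomial price.** For a correct model, the threshold is $n$ in every data dimension. For a fixed amount of misspecification it is always a higher power of $n$, and the exponent grows linearly in $D$. The theorem covers the whole range in between.
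2. **Fixing the generator helps in a precise regime.** Suppose that the simulator output is Lipschitz in the parameter and that the misspecification is fixed. Then the exponent is reduced exactly when $\beta>\alpha$.
3. **Changing the inferential goal to a point estimate does not help.** Below the threshold, no estimator of the pseudo-true parameter is uniformly root-$n$ consistent.

Two further results apply to arbitrary classifiers, with no smoothness in the data (Theorems 4.1 and 4.5).

Several ingredients are borrowed. Centering a learned score by simulation goes back to simulated moments (McFadden, 1989), and Jiang et al. (2025) use it for posterior sampling. Undersmoothing with independent samples follows Newey and Robins (2018), and cancelling bias across scales follows Berrett et al. (2019). The costs of finite differences with and without common seeds appear in Polyak and Tsybakov (1990) and L'Ecuyer and Perron (1994). The lower bound adapts the correlated random signs of Birgé and Massart (1995), Robins et al. (2009) and Gerber and Polyanskiy (2022). Its new feature is that the signs are hidden in the *velocity* of the generator, which makes the bound hold even for an algorithm that sees each seed's output at every parameter value.

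Section 2 sets up the problem and Section 3 describes the algorithm. Section 4 states the theory, Section 5 illustrates it and Section 6 concludes. All proofs are in the Supplement.

## 2 Inference with a Simulation Budget

Let $\Theta=[-1,1]^d$ carry a fixed prior with a positive Lipschitz density $\pi$. A generator maps a random seed $\tilde X$ to $T_\theta(\tilde X)\sim P_\theta$. The law $P_\theta$ has density $p_\theta$ with respect to a probability measure $\mu$ on $\mathcal X$. Write $\ell_\theta=\log p_\theta$ and $s_\theta=\nabla_\theta\ell_\theta$. The data $X_1,\dots,X_n$ are i.i.d. from a distribution $Q$, and the target is the exact posterior
$$\Pi_n(d\theta)\propto\pi(\theta)\prod_{i=1}^np_\theta(X_i)\,d\theta .$$

An *algorithm with budget $m$* sees the data and makes at most $m$ calls. In each call it names a parameter $\theta$ and either a fresh seed or one used before, and it receives $T_\theta(\tilde X)$. It does not see the seed itself. Calls may depend arbitrarily on the data and on earlier outputs, and computation is free. The algorithm returns a distribution $\hat\Pi$, and its risk is $\mathbb E\,\mathrm{TV}(\hat\Pi,\Pi_n)$. Both versions of MHC are algorithms in this sense.

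**Assumption 1 (Smoothness in $\theta$).** We have $B^{-1}\le p_\theta(x)\le B$, and $\theta\mapsto p_\theta(x)$ has $C^\alpha$ norm at most $B$ for every $x$, where $\alpha>2$.

**Assumption 2 (Misspecification).** The law $Q$ has a density $q\le B$. There is $\theta^*\in[-\frac12,\frac12]^d$ such that
$$Q(\ell_{\theta^*}-\ell_\theta)\ge|\theta-\theta^*|^2/B\quad\text{for all }\theta\in\Theta,\qquad \mathrm{KL}(Q,P_{\theta^*})\le\rho^2\le1 .$$

The first inequality says that the pseudo-true value $\theta^*$ is well identified. The second limits how wrong the model is, without restricting the way in which it is wrong. Put
$$\lambda=\min(\alpha-2,1),\qquad H=-Q\nabla^2\ell_{\theta^*},\qquad \hat\theta_n=\theta^*+H^{-1}\mathbb P_ns_{\theta^*}.$$
The vector $\hat\theta_n$ is the linear expansion of the quasi-maximum likelihood estimator.

**Assumption 3 (Smoothness in $x$).** We have $\mathcal X=[0,1]^D$ with Lebesgue measure, and $x\mapsto p_\theta(x)$ has $C^\beta$ norm at most $B$ for every $\theta$, where $\beta>0$.

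**Assumption 4 (Lipschitz generator).** For every seed $z$, $|T_\theta(z)-T_{\theta'}(z)|\le B|\theta-\theta'|$.

Let $\mathcal F(\rho)$ be the class of pairs (simulator, $Q$) that satisfy Assumptions 1–3. Let $\mathcal F_{\rm Lip}(\rho)$ be the subclass that also satisfies Assumption 4. Throughout, $B$ exceeds a constant depending only on $d,D,\alpha,\beta$.

## 3 Centered Classification

Since $P_\theta s_\theta=0$, the gradient of the average log-likelihood equals $(\mathbb P_n-P_\theta)s_\theta$. This is a contrast between real and fake data. Replacing $s_\theta$ in it by an estimate $\hat s_\theta$ produces the error
$$(\mathbb P_n-Q)(\hat s_\theta-s_\theta)+(Q-P_\theta)(\hat s_\theta-s_\theta).$$
The first term averages out. The second does not, and near $\theta^*$ it is the cost of misspecification.

We therefore measure a score estimate in two ways. It has *strong error* $v$ and *weak error* $w$ if
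$$\mathbb E\|\hat s_\theta-s_\theta\|^2\le v^2,\qquad \mathbb E\Big|\int g\,(\hat s_\theta-s_\theta)\,d\mu\Big|^2\le w^2\|g\|^2\quad\text{for every fixed }g\in L^2(\mu).$$
One may always take $w=v$, but an undersmoothed classifier has $w\ll v$.

### 3.1 The Algorithm

The algorithm in Table 1 uses a rough estimate $\hat\ell_\theta$ for a pilot and a score estimate $\hat s_\theta$ for a bounded number of Newton steps. For the constant $\gamma$ of Assumption 5 below, set
$$\zeta=n^{-2\gamma/(d+7)},\quad \tau=\zeta^{\lambda/2},\quad \kappa_1=\frac{\gamma\lambda^2}{d+7},\quad J=1+\Big\lceil\frac1{2\kappa_1}\Big\rceil .$$
Split the data into blocks $0,\dots,J$ with empirical measures $\mathbb P_{(j)}$. The first $J$ blocks have size $n_0=\lceil n^{1-\kappa_1}\rceil$, and the last block holds the rest.

| Step | Operation |
|---|---|
| **Pilot** | Compute $\hat L(\theta)=\mathbb P_{(0)}\hat\ell_\theta$ on the grid $\zeta\mathbb Z^d\cap\Theta$. Let $\theta^{(0)}$ maximize $\hat L$ over the grid points in $[-\frac23,\frac23]^d$. Let $-\hat H$ be the matrix of forward second difference quotients of $\hat L$ at $\theta^{(0)}$. If $\hat H$ is not positive definite, return the prior. |
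| **Loop** | For $j=1,\dots,J$, put $\theta=\theta^{(j-1)}$ and perform (1)–(3). |
| (1) Train | Obtain $\hat s_\theta$ from fresh seeds. |
| (2) Center | Draw $M$ new observations from $P_\theta$, with empirical measure $\mathbb P^\theta_M$. Put $\hat G=(\mathbb P_{(j)}-\mathbb P_M^\theta)\hat s_\theta$. |
| (3) Move | Put $\theta^{(j)}=\theta+\hat H^{-1}\hat G$. If $j<J$, project it onto the ball of radius $\tau$ about $\theta^{(0)}$. |
| **Output** | $\hat\Pi=N\big(\theta^{(J)},(n\hat H)^{-1}\big)$. |

*Table 1: Centered classification.*

### 3.2 A Counting Classifier

Under Assumption 3 we build $\hat s_\theta$ explicitly. A resolution $r\in(0,1]$ determines three lengths:
$$b=r^{1/\alpha},\qquad h=r^{1/\beta},\qquad l=r^{1/\bar\alpha},\qquad \bar\alpha=\begin{cases}\alpha&\text{for }\mathcal F(\rho),\\ \max(\alpha,\beta)&\text{for }\mathcal F_{\rm Lip}(\rho).\end{cases}\tag{3.1}$$
A *batch* is a Poisson$(M)$ number of fresh seeds. Let $K=\lceil\beta\rceil$ and $c_j=(-1)^{j-1}\binom Kj$.

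Run one batch at $\theta$, and let $N_j(x)$ count its outputs in the cube $x+jh([0,1]^D-x)\subset\mathcal X$. Define
$$\hat O(x)=\sum_{j=1}^Kc_j\frac{M(jh)^D}{1+N_j(x)}.$$
Each fraction is the odds reported by a classifier that separates uniform points from fake data by counting neighbors. The oracle odds are $1/p_\theta(x)$.

Next, fix a smooth probability density $\chi$ supported in $(0,1)^D$. For a batch $\{\tilde X_i\}$, put
$$\hat p_\theta(x)=\frac1M\sum_ik_h\big(x,T_\theta(\tilde X_i)\big),\qquad k_h(x,y)=\sum_{j=1}^K\frac{c_j}{(jh)^D}\,\chi\Big(x+\frac{y-x}{jh}\Big).$$
Choose weights $c_i'$, $0\le i<\lceil\alpha\rceil$, such that $\sum_ic_i'f(i)=f'(0)$ for all polynomials $f$ of degree less than $\lceil\alpha\rceil$. The $k$th coordinate of the score estimate is
$$\hat s_{\theta,k}(x)=\hat O(x)\,\hat U_k(x),\qquad \hat U_k(x)=\frac1b\sum_ic'_i\,\hat p_{\theta+ibe_k}(x).\tag{3.2}$$

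### 3.3 Fixed and Random Generators

The batch behind $\hat O$ is always independent of those behind $\hat U_k$. If $\bar\alpha=\alpha$, we use a *random generator*: each $\hat p$ in (3.2) receives its own batch. If $\bar\alpha>\alpha$, we use a *fixed generator*: they all share one batch.

## 4 Theory

Constants $c,C$ and the symbol $\lesssim$ may depend on the prior and on the constants in the assumptions. They never depend on $n,m,\rho,\varepsilon$ or on the member of the class. All statements are for $n$ sufficiently large.

### 4.1 Propagation of the Classifier Error

**Assumption 5 (Classifier).** For some $\gamma\in(0,\frac14]$, we have $\mathbb E\|\hat\ell_\theta-\ell_\theta\|^2\lesssim n^{-2\gamma}$ for all $\theta\in\Theta$. For all $\theta\in[-\frac34,\frac34]^d$, the estimate $\hat s_\theta$ has strong error $v\lesssim1$ and weak error $w\lesssim n^{-\gamma}$. Both are trained without the real data.

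Any polynomial rate is allowed, and the sample space is arbitrary.

**Theorem 4.1.** *Under Assumptions 1, 2 and 5, the algorithm in Table 1 satisfies*
$$\mathbb E\,\mathrm{TV}(\hat\Pi,\Pi_n)\lesssim\sqrt{n/M}+v+\sqrt n\,\rho\,w+n^{-\kappa_1/2}.$$
*The same bound holds for $\big(\mathbb E\big[n|\theta^{(J)}-\hat\theta_n|^2\mathbb 1_E\big]\big)^{1/2}$, for an event $E$ of probability at least $1-Cn^{-\kappa_1/2}$.*

*Proof.* Section C in the Supplement.

**Lemma 4.2.** *Let Assumptions 1 and 3 hold, and also Assumption 4 if $\bar\alpha>\alpha$. If $r$ is small and $Mh^D\gtrsim l^{-2}$, the estimate (3.2) has*
$$w^2\lesssim\frac{r^2}{b^2}+\frac1{Ml^2},\qquad v^2\lesssim\frac{r^2}{b^2}+\frac1{Ml^2h^D}.$$
*Moreover, a batch of mean size $\sqrt n$ yields $\hat\ell_\theta$ with $\mathbb E\|\hat\ell_\theta-\ell_\theta\|^2\lesssim n^{-\beta/(2\beta+D)}$.*

*Proof.* Section D in the Supplement.

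### 4.2 The Simulation Complexity of the Posterior

For a target accuracy $\varepsilon$, put $\nu=\max(1,\sqrt n\rho/\varepsilon)$ and
$$m^\star(n,\rho,\varepsilon)=\frac n{\varepsilon^2}+\nu^{\frac{2\alpha}{\bar\alpha(\alpha-1)}}\Big(\nu^2+\varepsilon^{-2}\nu^{\frac{\alpha D}{\beta(\alpha-1)}}\Big).\tag{4.1}$$
Let $R(m)$ be the minimax risk of algorithms with budget $m$ over $\mathcal F(\rho)$ or over $\mathcal F_{\rm Lip}(\rho)$, with the corresponding $\bar\alpha$ from (3.1).

**Theorem 4.3.** *For either class there are $c,C,\kappa>0$ such that, for all $\rho\in[0,1]$ and all $\varepsilon\in[n^{-\kappa},1]$,*
$$m\ge m^\star(n,\rho,\varepsilon)\ \Longrightarrow\ R(m)\le C\varepsilon,\qquad\qquad m\le c\,m^\star(n,\rho,\varepsilon)\ \Longrightarrow\ R(m)\ge c\,\varepsilon .$$
*The upper bound is attained by the algorithm of Section 3, with tuning that does not depend on $\rho$.*

*Proof.* Section F in the Supplement.

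The term $n/\varepsilon^2$ is the familiar cost of simulated moments. The remaining terms are the price of misspecification. For $\bar\alpha=\alpha$ and $\varepsilon=1$, formula (4.1) has the order displayed in the abstract.

**Corollary 4.4.** *Let $\rho$ and $m$ vary with $n$, and put $m^\circ=m^\star(n,\rho,1)$. For either class:*

1. *$R(m)\to0$ if and only if $m/m^\circ\to\infty$.*
2. *If $m\ge m^\circ$, some estimator is uniformly root-$n$ consistent for $\theta^*$. If $m/m^\circ\to\infty$, it can be chosen to equal $\hat\theta_n+o_P(n^{-1/2})$.*
3. *If $m/m^\circ\to0$, there are $K_n\to\infty$ such that every estimator $\tilde\theta$ with budget $m$ has $P(\sqrt n|\tilde\theta-\theta^*|\ge K_n)\ge\frac14$ for some member of the class.*

*Proof.* Section F in the Supplement.

A single draw from a Markov chain is an estimator, and the exact posterior lies within $O_P(n^{-1/2})$ of $\theta^*$. Part 3 therefore shows that, below the threshold, no sampler can produce even one reliable posterior draw. Rescaling the covariance cannot repair this, because the error is in the location.

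### 4.3 Black-Box Classifiers

For high-dimensional data, one may prefer to drop Assumption 3 and assume only that a trained classifier is accurate. Suppose that the algorithm is handed a function $\tilde\ell_\theta(x)$, such as the log-odds of fake data against $\mu$, with
$$\sup_{\theta,x}\big(|\tilde\ell_\theta(x)-\ell_\theta(x)|+|\nabla\tilde\ell_\theta(x)-s_\theta(x)|\big)\le\delta\le n^{-\gamma},\qquad\gamma\in(0,\tfrac14].\tag{4.2}$$

**Theorem 4.5.** *Let $\mathcal X=[0,1]^D$, and let $R_\delta(m)$ be the minimax risk under Assumptions 1, 2, 4 and (4.2). There is $\kappa>0$ such that, for every finite $m\ge n$,*
$$c\min(1,\sqrt n\rho\delta)-Cn^{-\kappa}\ \le\ R_\delta(m)\ \le\ C\big(\sqrt{n/m}+\sqrt n\rho\delta+n^{-\kappa}\big).$$

*Proof.* Section G in the Supplement.

This is a structure-agnostic bound in the sense of Balakrishnan et al. (2023). Under fixed misspecification, a black-box classifier must be accurate to $o(n^{-1/2})$, however many further simulations are run.

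**Remark 1 (The $n^{-1/4}$ condition).** Take $\rho=\delta$. In the instances behind the lower bound, $1/(1+e^{\tilde\ell_\theta})$ is then within $O(\delta)$ of the real-versus-fake oracle discriminator $q/(q+p_\theta)$. Access to a discriminator of this accuracy thus leaves a risk of order $\min(1,\sqrt n\delta^2)$. So the rate $o(n^{-1/4})$ assumed by Kaji and Ročková becomes necessary once the model may be wrong by as little as the classifier's own error. For $\rho=0$, Theorem 4.1 shows that centering makes it unnecessary.

## 5 The Threshold in Action

For fixed $\rho>0$, the threshold is of order $n^{\mathsf e}$, where
$$\mathsf e=\frac{\alpha}{\bar\alpha(\alpha-1)}+\max\Big\{1,\frac{\alpha D}{2\beta(\alpha-1)}\Big\}>1 .$$
In general it is of order $n+(n\rho^2)^{\mathsf e}$. Misspecification is therefore free exactly when $n\rho^2\lesssim n^{1/\mathsf e}$.

| $(\alpha,\beta,D)$ | Correct model | Wrong model | Wrong model, Lipschitz generator |
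|---|---|---|---|
| $(3,3,1)$ | $n$ | $n^{3/2}$ | $n^{3/2}$ |
| $(3,3,10)$ | $n$ | $n^{3}$ | $n^{3}$ |
| $(3,6,4)$ | $n$ | $n^{3/2}$ | $n^{5/4}$ |
| $(3,6,20)$ | $n$ | $n^{3}$ | $n^{11/4}$ |

*Table 2: Sharp thresholds for the number of simulator calls.*

**The value of undersmoothing.** With a random generator, tuning (3.2) to minimize the bound on $v$ gives $v\lesssim M^{-(1-1/\alpha)\beta/(2\beta+D)}$. Used as a black box, that classifier calls for $M\gg\Lambda^{\alpha(2\beta+D)/(2\beta(\alpha-1))}$. This is $\Lambda$ times the last term in the abstract. In the second row of Table 2, it means $n^4$ simulations in place of $n^3$.

**Smooth truths.** The price does not come only from rough $q$. Two other choices of constants in Lemma E.2 show this.

- Taking $h=t=\frac12$ and $\sqrt n\rho r/b=1$ makes $q$ infinitely smooth. For fixed $\rho$ it still forces $m\gtrsim n^{\alpha/(\alpha-1)}$ over $\mathcal F(\rho)$.
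- Taking amplitude $\rho=h^{\beta_0}$ and $\sqrt n\rho r/b=1$, with $b,h,t$ as in Section F, puts $q$ in a fixed $C^{\beta_0}$ ball. It forces
$$m\gtrsim l^{-2}h^{-D}\asymp n^{(D/\beta+2/\bar\alpha)/(2\beta_0/\beta+2-2/\alpha)}.$$

We do not claim that these two bounds are sharp for smooth $q$.

## 6 Discussion

The fragility of likelihood-free inference under misspecification is intrinsic. A correct model lets the error of a centered classifier average out. A wrong model turns part of that error into a bias, and (4.1) is the cost of removing it.

The results are minimax statements for i.i.d. data, bounded densities and a fixed parameter dimension. The algorithm is designed to attain the rate, and we have not studied it numerically. Sharp thresholds remain open for smooth $q$ and for algorithms that may inspect the simulator's code.

# SUPPLEMENTAL MATERIALS

## A Notation

We write $Qf=\int f\,dQ$, $L(\theta)=Q\ell_\theta$ and $s^*=s_{\theta^*}$. The empirical measure of the data is $\mathbb P_n$. For functions, $\|\cdot\|$ is the $L^2(\mu)$ norm. The $C^\alpha$ norm bounds all derivatives of order less than $\alpha$, and also the Hölder constant, with exponent $\alpha-\lceil\alpha\rceil+1$, of the highest ones.

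For probability densities, put
$$\mathrm{Hel}^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad \mathrm{LC}(f,g)=\int\frac{(f-g)^2}{f+g}.$$
We use the following standard facts:

- $\mathrm{TV}\le\mathrm{Hel}$, $\mathrm{Hel}^2\le\mathrm{KL}$, and $\mathrm{Hel}^2\le\mathrm{LC}\le\min(2,2\mathrm{Hel}^2)$.
- $\mathrm{Hel}^2$ is subadditive over products.
- If $H_1,H_2$ have eigenvalues in a fixed compact subset of $(0,\infty)$, then
$$\mathrm{TV}\big(N(\theta_1,(nH_1)^{-1}),N(\theta_2,(nH_2)^{-1})\big)\lesssim\sqrt n|\theta_1-\theta_2|+\|H_1-H_2\|.\tag{A.1}$$

Under Assumptions 1 and 2, the functions $\ell_\theta$, $s_\theta$ and $\nabla^2\ell_\theta$ are bounded and $\lambda$-Hölder in $\theta$, uniformly in $x$. Also $Qs^*=0$, $P_\theta s_\theta=0$ and $H\succeq(2/B)I$. Since $\|q-p_{\theta^*}\|^2\le4B\,\mathrm{Hel}^2(q,p_{\theta^*})$,
$$\|q-p_\theta\|\lesssim\rho+|\theta-\theta^*|.\tag{A.2}$$

## B A Uniform Bernstein–von Mises Theorem

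We need a quantitative version of the theorem of Kleijn and van der Vaart (2012).

**Lemma B.1.** *Under Assumptions 1 and 2, $\mathbb E\,\mathrm{TV}\big(\Pi_n,N(\hat\theta_n,(nH)^{-1})\big)\lesssim n^{-\lambda/3}$.*

*Proof.* Let $t_n=\log n/\sqrt n$. Apply Hoeffding's inequality on a net of mesh $n^{-1/\lambda}$. With probability at least $1-C/n$, both $(\mathbb P_n-Q)s_\theta$ and $(\mathbb P_n-Q)\nabla^2\ell_\theta$ have norm at most $t_n$ for all $\theta$. We work on this event.

With $z=\theta-\theta^*$, define
$$F(z)=n\mathbb P_n(\ell_\theta-\ell_{\theta^*}),\qquad F_0(z)=nz'\mathbb P_ns^*-\tfrac n2z'Hz .$$
Both are at most $nt_n|z|-n|z|^2/B$. Hence the integrals of $e^F$ and $e^{F_0}$ over $|z|>2Bt_n$ are at most $Cn^{-d/2}e^{-c\log^2n}$.

For $|z|\le2Bt_n$, Taylor's theorem gives $|F-F_0|\lesssim nt_n^{2+\lambda}$, and $|\log\pi(\theta)-\log\pi(\theta^*)|\lesssim t_n$. Finally, $\int e^{F_0}\gtrsim n^{-d/2}$. It follows that
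$$\int\Big|e^F\frac{\pi(\theta)}{\pi(\theta^*)}\mathbb 1_\Theta(\theta)-e^{F_0}\Big|\lesssim n^{-\lambda/3}\int e^{F_0}.$$
Normalizing the two functions proves the claim. ∎

## C Proof of Theorem 4.1

**The pilot.** At each grid point, $\mathbb E|\hat L(\theta)-L(\theta)|^2\lesssim n^{-2\gamma}+n_0^{-1}\lesssim n^{-2\gamma}$. Let $E$ be the event that all these errors are at most $\zeta^3$. Markov's inequality and a union bound give $P(E^c)\lesssim\zeta^{-d-6}n^{-2\gamma}=\zeta$.

The grid point nearest to $\theta^*$ has $L\ge L(\theta^*)-C\zeta^2$. On $E$, Assumption 2 therefore gives $|\theta^{(0)}-\theta^*|\lesssim\zeta$. The second difference quotients then satisfy $\|\hat H-H\|\lesssim\zeta^\lambda+\zeta$. Both errors are at most $\tau$ for large $n$.

Condition on a pilot outcome in $E$, and let $\|\cdot\|_2$ denote the conditional root mean square. Put $z_j=\theta^{(j)}-\theta^*$. The projection ball contains $\theta^*$. So the projections do not increase $|z_j|$, and $|z_j|\le2\tau$ for $j<J$.

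**One step.** Let block $j$ have size $n_j$. Write $\theta=\theta^{(j-1)}$, $z=z_{j-1}$ and $\hat s=\hat s_\theta$. Using $Qs^*=0$ and $P_\theta s_\theta=0$,
$$\begin{aligned}\hat G-\mathbb P_{(j)}s^*+Hz={}&(\mathbb P_{(j)}-Q)(s_\theta-s^*)+(Qs_\theta+Hz)+(\mathbb P_{(j)}-Q)(\hat s-s_\theta)\\&+(Q-P_\theta)(\hat s-s_\theta)-(\mathbb P^\theta_M-P_\theta)\hat s .\end{aligned}$$
Given the past, block $j$, the training seeds and the centering sample are independent. Up to constants, the five terms therefore have root mean squares at most
$$|z|n_j^{-1/2},\qquad|z|^{1+\lambda},\qquad vn_j^{-1/2},\qquad(\rho+|z|)w,\qquad M^{-1/2}.$$
The fourth bound is the definition of weak error with $g=q-p_\theta$, combined with (A.2).

Now use $\|\hat H^{-1}-H^{-1}\|\lesssim\tau$ and $\tau^\lambda+w+n_0^{-1/2}\lesssim n^{-\kappa_1}$. We obtain
$$\big\|z+\hat H^{-1}\hat G-H^{-1}\mathbb P_{(j)}s^*\big\|_2\lesssim n^{-\kappa_1}\|z_{j-1}\|_2+\frac{v+\tau}{\sqrt{n_j}}+\rho w+M^{-1/2}.\tag{C.1}$$

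**Iteration.** Put $A=n_0^{-1/2}+\rho w+M^{-1/2}$. For $j<J$, (C.1) gives $\|z_j\|_2\lesssim n^{-\kappa_1}\|z_{j-1}\|_2+A$. Since $(J-1)\kappa_1\ge\frac12$, we get $\|z_{J-1}\|_2\lesssim A$.

For $j=J$ we have $n_J\ge n/2$, and (C.1) gives
$$\sqrt n\,\big\|z_J-H^{-1}\mathbb P_{(J)}s^*\big\|_2\lesssim n^{-\kappa_1/2}+v+\sqrt n\rho w+\sqrt{n/M}.$$
Unconditionally, $n\,\mathbb E|(\mathbb P_{(J)}-\mathbb P_n)s^*|^2=(n/n_J-1)Q|s^*|^2\lesssim n^{-\kappa_1}$. This proves the second assertion. The first follows from it by (A.1), Lemma B.1 and the bound on $P(E^c)$. ∎

## D Proof of Lemma 4.2

The $K$th finite difference annihilates polynomials of degree less than $K$. So for $F$ in a bounded subset of $C^\beta[0,1]$ and $Kh\le1$,
$$\Big|\sum_jc_jF(jh)-F(0)\Big|\lesssim h^\beta=r.\tag{D.1}$$

**The odds.** Let $A_x(t)=\int_{[0,1]^D}p_\theta(x+t(y-x))\,dy$. Then $1/A_x$ is bounded in $C^\beta[0,1]$, and $N_j(x)$ is Poisson with mean $M(jh)^DA_x(jh)$.

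For $N\sim\mathrm{Poisson}(\xi)$, we have $\mathbb E[\xi/(1+N)]=1-e^{-\xi}$. Also
$$\frac1{(N+1)^2}\le\frac1{(N+1)(N+2)}+\frac3{(N+1)(N+2)(N+3)},$$
so $\mathbb E[\xi^2/(1+N)^2]\le1+3/\xi$. Hence $\mathrm{Var}[\xi/(1+N)]\le5/\xi$.

The hypothesis on $M$ gives $e^{-Mh^D/B}\lesssim r$. With (D.1), we conclude that
$$\mathbb E\hat O(x)=1/p_\theta(x)+O(r),\qquad\mathrm{Var}\,\hat O(x)\lesssim(Mh^D)^{-1}.$$

**The derivative.** Apply (D.1) to $F(t)=\int\chi(y)p_\theta(x+t(y-x))\,dy$. This gives $\mathbb E\hat p_\theta(x)=p_\theta(x)+O(r)$. Taylor's theorem in $\theta$ then gives
$$\mathbb E\hat U_k(x)=\partial_kp_\theta(x)+O(b^{\alpha-1}+r/b)=\partial_kp_\theta(x)+O(r/b).$$

The function $k_h(x,\cdot)$ is supported within distance $Ch$ of $x$. It is bounded by $Ch^{-D}$ and is Lipschitz with constant $Ch^{-D-1}$. Thus $\mathrm{Var}\,\hat p_\theta(x)\lesssim(Mh^D)^{-1}$. With a random generator, $\mathrm{Var}\,\hat U_k(x)\lesssim(Mh^Db^2)^{-1}$ and $l=b$.

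With a fixed generator, $b\le h=l$. A seed $z$ contributes $M^{-1}$ times
$$b^{-1}\sum_ic_i'\big[k_h(x,T_{\theta+ibe_k}(z))-k_h(x,T_\theta(z))\big],$$
because $\sum_ic_i'=0$. By Assumption 4, this is $O(h^{-D-1})$, and it vanishes unless $|T_\theta(z)-x|\le Ch$. That event has probability $O(h^D)$. So in both designs, $\mathrm{Var}\,\hat U_k(x)\lesssim(Mh^Dl^2)^{-1}$.

**The product.** Since $\hat O$ and $\hat U_k$ are independent, $\hat s_{\theta,k}(x)$ has bias $O(r/b)$ and variance $O((Mh^Dl^2)^{-1})$, uniformly in $x$. This is the bound on $v$.

If $|x-x'|>Ch$, then $\hat s_\theta(x)$ and $\hat s_\theta(x')$ depend on the Poisson processes of seeds through disjoint sets. They are therefore independent, and
$$\mathrm{Var}\int g\,\hat s_{\theta,k}\lesssim\frac1{Mh^Dl^2}\iint|g(x)g(x')|\,\mathbb 1\{|x-x'|\le Ch\}\,dx\,dx'\lesssim\frac{\|g\|^2}{Ml^2}.$$
Adding the squared bias gives the bound on $w$.

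Finally, let $\hat\ell_\theta$ be the logarithm of $\hat p_\theta$ truncated to $[B^{-1},B]$. Its mean squared error is $O(h^{2\beta}+(Mh^D)^{-1})$. Taking $M=\sqrt n$ and $h=M^{-1/(2\beta+D)}$ gives the last claim. ∎

## E Hard Instances

Fix smooth functions $u=(u_1,\dots,u_d)'$ of $x_1$ alone, supported in $(0,\frac12)$, with
$$\int u=0,\qquad\int uu'=\iota I\ \ (\iota>0),\qquad\sum_k|u_k|\le\tfrac18 .$$
We construct two families of instances. Both are indexed by a sign $\sigma=\pm1$, and the second also by a vector $\omega$ of signs. Within each family the map $T_\theta$ is fixed, and only $Q$ and the law of the seed vary.

An algorithm with budget $m$ uses at most $m$ seeds. Its output is therefore a randomized function of $(X_1,\dots,X_n,\tilde X_1,\dots,\tilde X_m)$, and this function does not depend on $(\sigma,\omega)$. This accounts for all adaptivity and all reuse of seeds. Let $\mathsf M_\sigma$ be the law of that vector when $\omega$ is uniform. For a shift $\Delta>0$, put
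$$\mathsf N_\sigma=N\big(\iota^{-1}\mathbb P_nu+\sigma\Delta e_1,\ (n\iota)^{-1}I\big).$$

### E.1 The shift family

Let $Q$ be uniform and $\Delta\le\frac12$. With probability $\frac12$, the seed is a uniform point, and $T_\theta$ applies to its first coordinate the quantile map of the density $1+2\theta'u$. With probability $\frac12$, the seed is a point with density $1-2\sigma\Delta u_1$, and $T_\theta$ returns it unchanged. The seed records which case occurred.

**Lemma E.1.** *This family lies in $\mathcal F_{\rm Lip}(0)$ and has $\theta^*=\sigma\Delta e_1$. Moreover,*
$$\mathbb E\,\mathrm{TV}(\Pi_n,\mathsf N_\sigma)\lesssim n^{-\lambda/3},\qquad\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\lesssim m\Delta^2 .$$

*Proof.* We have $p_\theta=1+(\theta-\sigma\Delta e_1)'u$. Thus $L$ is strongly concave, $P_{\theta^*}=Q$, $s^*=u$ and $H=\iota I$. The quantile map is Lipschitz in $\theta$ because its density is bounded below. The first bound is Lemma B.1. The data have the same law under both signs, and each seed contributes $O(\Delta^2)$ to $\mathrm{Hel}^2$. ∎

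### E.2 The velocity family

Take numbers $r,b,h,t,\rho\in(0,1]$ such that
$$\frac1{2h}\in\mathbb N,\qquad t\le h,\qquad r\le b^\alpha,\qquad a:=\frac{rh}t\le\frac12,\qquad\eta:=\frac r{b^2}\le\eta_0,$$
where $\eta_0$ is a small constant. Fix a nonzero smooth $\varphi$ supported in $[\frac14,\frac34]^D$. Write $\dot\varphi=\partial_1\varphi$, and scale $\varphi$ so that $|\varphi|,|\dot\varphi|\le1$.

Tile the right half $\{x_1\ge\frac12\}$ of $\mathcal X$ by cubes of side $h$. Give cube $j$ a sign $\omega_j$ and local coordinates $y\in[0,1]^D$. On cube $j$, define
$$\Phi_\omega(x)=\omega_j\varphi(y),\qquad q(x)=1-\tfrac\rho2\,\omega_j\dot\varphi(y).$$
Put $\Phi_\omega=0$ off the right half, and $q=1$ on the left half.

The seed again records a fair coin.

- On heads, $T_\theta$ returns a point of the left half with density $2(1+\theta'u)$, obtained by a quantile map in $x_1$.
- On tails, the seed is a position $Y$ in the right half and a velocity $V=\pm1$, with joint density proportional to $1+\sigma aV\Phi_\omega(Y)$. The output is $Y+V\varsigma(\theta)e_1$, reflected at the faces $x_1=\frac12$ and $x_1=1$. Here $\varsigma(\theta)=\frac t4\sin(\theta_1/b)$.

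Set $\Delta=c_*\rho r/b$, where $c_*=\int\dot\varphi^2/(16\iota)$.

**Lemma E.2.**

1. *Assumptions 1 and 2 hold. Assumption 3 holds if $r\le h^\beta$, and Assumption 4 holds if $t\le b$.*
2. *We have $\theta^*=\sigma\Delta e_1+O(\eta\Delta)$ and $\mathbb E\,\mathrm{TV}(\Pi_n,\mathsf N_\sigma)\lesssim n^{-\lambda/3}+\eta(1+\sqrt n\Delta)$.*
3. *We have $\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\le4ma^2\min(1,n\rho^2h^D)$.*

*Proof.* **The density.** A symmetric displacement followed by reflection preserves the uniform law. The support of $\Phi_\omega$ lies at distance at least $h/4\ge|\varsigma|$ from the two faces, so the perturbation is never reflected. Hence
$$p_\theta=1+\theta'u+\sigma g_\theta,\qquad g_\theta(x)=\frac a2\big[\Phi_\omega(x-\varsigma e_1)-\Phi_\omega(x+\varsigma e_1)\big].$$
On cube $j$,
$$g_\theta=-\omega_j\frac r8\sin(\theta_1/b)\int_{-1}^1\dot\varphi\Big(y+z\,\frac t{4h}\sin(\theta_1/b)\,e_1\Big)dz .$$
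So derivatives of order $k$ are $O(rb^{-k})$ in $\theta$ and $O(rh^{-k})$ in $x$. The $C^\alpha$ and $C^\beta$ norms of $g$ are therefore $O(rb^{-\alpha})$ and $O(rh^{-\beta})$. On tails, the generator has Lipschitz constant $t/(4b)$. This proves the claims about Assumptions 1, 3 and 4.

**The pseudo-true value.** The functions $u$ and $g_\theta$ live on different halves, so
$$L(\theta)=\int\log(1+\theta'u)+\int q\log(1+\sigma g_\theta).$$
The second term has Hessian $O(\eta)$. Hence $\nabla^2L\preceq-(\iota/2)I$ on $\Theta$, and $\nabla^2L(\theta)=-\iota I+O(|\theta|+\eta)$.

At $\theta=0$ we have $g_0=0$ and $\partial_{\theta_1}g_\theta=-\omega_j\frac r{4b}\dot\varphi(y)$. This gives $\nabla L(0)=\sigma\iota\Delta e_1$. By strong concavity, $|\theta^*|\le2\Delta\lesssim\eta$, and the quadratic growth condition holds. Since $p_\theta\equiv1$ at $\theta=0$,
$$\mathrm{KL}(Q,P_{\theta^*})\le\int q\log q\le\int(q-1)^2\le\rho^2 .$$
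This completes part 1.

Solving $\nabla L(\theta^*)=0$ gives $\theta^*=\sigma\Delta e_1+O(\eta\Delta)$. Also $H=\iota I+O(\eta)$, and $s^*=u+O(\eta)$ uniformly in $x$. Since $Qs^*=Qu=0$, the difference $\hat\theta_n-\iota^{-1}\mathbb P_nu-\sigma\Delta e_1$ has root mean square $O(\eta\Delta+\eta n^{-1/2})$. Part 2 follows from Lemma B.1 and (A.1).

**The distance.** Condition on the coins and on the region (the left half or a particular cube) containing each observation and each position $Y$. The law of these labels does not depend on $(\sigma,\omega)$, because $\dot\varphi$ and $V\varphi$ integrate to zero. Given the labels, different cubes are independent, and the left half carries no information about $\sigma$.

Let cube $j$ contain $n_j$ observations and $m_j$ seeds. In local coordinates, put
$$\mathsf A_\pm=\prod_{i\le n_j}\Big(1\mp\frac\rho2\dot\varphi(y_i)\Big),\qquad\mathsf B_\pm=\prod_{i\le m_j}\big(1\pm aV_i\varphi(y_i')\big).$$
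Averaging over $\omega_j$, the joint density in this cube is $f_\sigma=\frac12(\mathsf A_+\mathsf B_\sigma+\mathsf A_-\mathsf B_{-\sigma})$. Therefore
$$f_+-f_-=\tfrac12(\mathsf A_+-\mathsf A_-)(\mathsf B_+-\mathsf B_-),\qquad f_++f_-=\tfrac12(\mathsf A_++\mathsf A_-)(\mathsf B_++\mathsf B_-).$$
This yields the exact factorization
$$\mathrm{LC}(f_+,f_-)=\tfrac12\,\mathrm{LC}(\mathsf A_+,\mathsf A_-)\,\mathrm{LC}(\mathsf B_+,\mathsf B_-).$$

A single factor $1\pm\psi$ has $\mathrm{Hel}^2\le\mathrm{LC}=2\int\psi^2$. By subadditivity,
$$\mathrm{LC}(\mathsf A_+,\mathsf A_-)\le\min(2,n_j\rho^2),\qquad\mathrm{LC}(\mathsf B_+,\mathsf B_-)\le4m_ja^2 .$$
Now sum over cubes and average over the labels. The counts $n_j$ and $m_j$ are independent, $\mathbb En_j=nh^D$ and $\sum_jm_j\le m$. So $\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\le2ma^2\min(2,n\rho^2h^D)$, which proves part 3. ∎

### E.3 Reduction to testing

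**Lemma E.3.** *In either family, suppose that $\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\le\frac14$, that $\sqrt n\Delta\lesssim1$, and that $\mathbb E\,\mathrm{TV}(\Pi_n,\mathsf N_\sigma)\le\epsilon_0$ for all $(\sigma,\omega)$. Then every algorithm has risk at least $c\sqrt n\Delta-\epsilon_0$ on some member.*

*Proof.* The half-space $S=\{\theta:\theta_1>\iota^{-1}\mathbb P_nu_1\}$ is determined by the data. It satisfies $\mathsf N_\sigma(S)=\frac12+\sigma z$ for some $z\gtrsim\sqrt n\Delta$.

Guess $\sigma$ by the sign of $\hat\Pi(S)-\frac12$. Since $\mathrm{TV}(\mathsf M_+,\mathsf M_-)\le\frac12$, the guess is wrong with average probability at least $\frac14$. When it is wrong, $\mathrm{TV}(\hat\Pi,\mathsf N_\sigma)\ge z$. The triangle inequality finishes the proof. ∎

## F Proofs of Theorem 4.3 and Corollary 4.4

With $b,h,l$ as in (3.1), define
$$G_\varepsilon(r)=l^{-2}\big(b^2/r^2+\varepsilon^{-2}h^{-D}\big),\qquad r_\nu=\nu^{-\alpha/(\alpha-1)} .$$
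At $r=r_\nu$ we have $b/r=\nu$, and so $m^\star=n/\varepsilon^2+G_\varepsilon(r_\nu)$. The function $G_\varepsilon$ is continuous and strictly decreasing. It is at most $2\varepsilon^{-2}r^{-C_1}$, where $C_1=3+D/\beta$. Consequently,
$$G_\varepsilon(r)\ge n/\varepsilon^2\quad\Longrightarrow\quad r\le(n/2)^{-1/C_1}.\tag{F.1}$$

**Upper bound.** Let $m\ge m^\star$, and choose $r$ by solving $G_\varepsilon(r)=m$. This choice does not involve $\rho$. It satisfies $r\le r_\nu$ and the conclusion of (F.1). Take $M=\lfloor m/C_2\rfloor$ for a large constant $C_2$. Then
$$(Ml^2)^{-1}\lesssim\min(r^2/b^2,\ \varepsilon^2h^D).$$
In particular $Mh^D\gtrsim l^{-2}$, and Lemma 4.2 gives
$$w\lesssim r/b\le1/\nu,\qquad v\lesssim r/b+\varepsilon .$$

By (F.1), $r/b\lesssim n^{-(1-1/\alpha)/C_1}$. So Assumption 5 holds with a $\gamma$ that depends only on $\alpha,\beta,D$. Since $\sqrt n\rho/\nu\le\varepsilon$ and $n/m\le\varepsilon^2$, Theorem 4.1 bounds the risk by $C(\varepsilon+n^{-\kappa_1/2})$. This is $O(\varepsilon)$ if $\kappa\le\kappa_1/2$.

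It remains to count calls. The pilot uses $O(\zeta^{-d})=o(\sqrt n)$ batches of mean size $\sqrt n$. The loop uses $O(1)$ batches of mean size $M$, each run at $O(1)$ parameter values, together with $JM$ centering draws. Return the prior if any batch exceeds twice its mean. This has probability $O(\sqrt n\,e^{-c\sqrt n})$. Otherwise at most $m$ calls are made, provided $C_2$ is large.

**Lower bound.** Let $m\le c\,m^\star$.

*Case 1: $G_\varepsilon(r_\nu)\le n/\varepsilon^2$.* Then $m\le2cn/\varepsilon^2$. Use the shift family with $\Delta=\varepsilon/\sqrt n$. By Lemma E.1, $\mathrm{Hel}^2\lesssim c$, which is at most $\frac14$ for small $c$. Lemma E.3 gives risk at least $c'\varepsilon-Cn^{-\lambda/3}$.

*Case 2: $G_\varepsilon(r_\nu)>n/\varepsilon^2$.* Then $m\le2cG_\varepsilon(r_\nu)$. By (F.1), $r_\nu$ is polynomially small, so $\nu=\sqrt n\rho/\varepsilon$. Use the velocity family with
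$$r=r_\nu,\qquad b=r^{1/\alpha},\qquad h\in[r^{1/\beta},2r^{1/\beta}]\ \text{ such that }\ \tfrac1{2h}\in\mathbb N .$$
Take $t=h$ for $\mathcal F(\rho)$ and $t=\min(b,h)$ for $\mathcal F_{\rm Lip}(\rho)$. In both cases $a\asymp lr/b=l/\nu$, and $\eta=r^{1-2/\alpha}$ is polynomially small. By Lemma E.2, the family lies in the class, $\sqrt n\Delta=c_*\varepsilon$, and
$$\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\lesssim ml^2\min(\nu^{-2},\varepsilon^2h^D)\lesssim\frac m{G_\varepsilon(r_\nu)}\le2c .$$
For small $c$, Lemma E.3 gives risk at least $c'\varepsilon-C(n^{-\lambda/3}+\eta)$.

In both cases the remainder is $o(\varepsilon)$ once $\kappa<\min\{\lambda/3,\ (1-2/\alpha)/C_1\}$. This proves Theorem 4.3. ∎

**Proof of Corollary 4.4.** From (4.1),
$$\frac{m^\circ}{3\varepsilon^2}\le m^\star(n,\rho,\varepsilon)\le\varepsilon^{-C}m^\circ .$$
If $m/m^\circ\to\infty$, apply the upper bound with $\varepsilon\to0$ slowly. If $m/m^\circ$ is bounded along a subsequence, apply the lower bound with a small fixed $\varepsilon$. This proves part 1.

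Part 2 follows from the second assertion of Theorem 4.1, with the tuning above and with $\varepsilon=1$ or $\varepsilon\to0$ slowly.

For part 3, put $\varepsilon=1$ and let $W_n\to\infty$ slowly.

- In Case 1, use the shift family with $\Delta=W_n/\sqrt n$.
- In Case 2, use the velocity family with $r=W_nr_\nu$ and the corresponding $b,h,t$. Then $\sqrt n\Delta=c_*W_n^{1-1/\alpha}$, and $\eta\to0$.

In both cases $\mathrm{Hel}^2(\mathsf M_+,\mathsf M_-)\lesssim W_n^Cm/m^\circ\to0$. Thus the sign of $\tilde\theta_1$ differs from $\sigma$ with probability at least $\frac14$ on some member. On that event $|\tilde\theta-\theta^*|\ge\Delta/2$, and $\sqrt n\Delta\to\infty$. ∎

## G Proof of Theorem 4.5

For the upper bound, apply Theorem 4.1 with $\hat\ell_\theta=\tilde\ell_\theta$, $\hat s_\theta=\nabla\tilde\ell_\theta$, $v=w=\delta$ and $M=\lfloor m/J\rfloor$.

For the lower bound, we may assume $\rho\delta>0$. Use the velocity family with
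$$b=1,\qquad t=h,\qquad r=c\min\big(\delta,\ 1/(\sqrt n\rho)\big).$$
Then $a=\eta=r$, and Assumptions 1, 2 and 4 hold. Hand the algorithm $\tilde\ell_\theta=\log(1+\theta'u)$, which does not depend on $(\sigma,\omega)$. The difference $\ell_\theta-\tilde\ell_\theta=\log(1+\sigma g_\theta)$ and its $\theta$-gradient are $O(r)$. So (4.2) holds for small $c$.

Assumption 3 is not required, so $h$ may be as small as we like. Choose it so that $4mr^2n\rho^2h^D\le\frac14$. Since $\sqrt n\Delta\asymp\min(1,\sqrt n\rho\delta)$ and $\eta\le n^{-\gamma}$, Lemmas E.2 and E.3 give the claim. ∎
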